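\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\A{\mathcal{A}}
\def\n{\nabla}
\def\p{\partial}
\def\s{\sigma}
\def\la{\lambda}
\def\La{\Lambda}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[The capillary Christoffel-Minkowski problem]{The capillary Christoffel-Minkowski problem:\\ the sharp boundary condition and obtuse angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the capillary Christoffel-Minkowski problem with contact angle $\theta\le\frac\pi2$ for every positive, horizontally balanced density $f$ such that $g=f^{-1/k}$ is convex and $\n_\mu g\le\cot\theta\,g$ on the boundary. No homotopy, symmetry or smoothness assumption is needed, and the principal radii are bounded from both sides in terms of $\min f$ and $\max f$. The constant $\cot\theta$ is optimal. For every obtuse angle and every $1\le k\le n-1$ the statement is false, and so is the extension expected by Mei, Wang and Weng. We show that existence is restored at every obtuse angle when $|\cos\theta|\,g(E_{n+1})$ is small.
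\end{abstract}
\maketitle

\section{Introduction}
The Christoffel-Minkowski problem asks which functions $f$ on $\Sp^n$ arise as the $k$-th elementary symmetric function of the principal radii of a closed convex hypersurface. A necessary condition is $\int_{\Sp^n}xf=0$. Suppose that it holds and that $f$ is smooth and positive. For $k=n$ there is then a smooth strictly convex solution, by the work of Nirenberg, Pogorelov and Cheng-Yau \cite{CY}. For $k<n$ the same is true if $f^{-1/k}$ is a support function. This is the theorem of Guan-Ma \cite{GM}, from which Sheng-Trudinger-Wang \cite{STW} removed a homotopy assumption. This article determines how far that theorem extends to capillary hypersurfaces.

\subsection{Motivation and set up}
Write $x=(x',x_{n+1})\in\R^{n+1}$, and let $1\le k\le n-1$. Let $\Sigma\subset\overline{\R^{n+1}_+}$ be a strictly convex hypersurface meeting $\p\R^{n+1}_+$ at a constant angle $\theta\in(0,\pi)$. Its Gauss image is
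\[
\C_\theta=\{x\in\Sp^n: x_{n+1}\ge\cos\theta\},
\]
which we identify with the vertical translate used in \cite{MWW}. Let $\s$ be the round metric, $\mu$ the outward conormal of $\p\C_\theta$, and $A[u]=\n^2u+u\s$. A function $u\in C^2(\C_\theta)$ is \emph{convex} if $A[u]\ge0$, \emph{strictly convex} if $A[u]>0$, and \emph{even} if $u(-x',x_{n+1})=u(x)$.

The capillary Christoffel-Minkowski problem \cite{HIS,MWW} prescribes the $k$-th capillary area measure of $\Sigma$. In terms of the support function, it asks for a strictly convex solution of
\begin{equation}\label{eq}
\s_k(A[h])=f\quad\text{in }\C_\theta,\qquad \n_\mu h=\cot\theta\,h\quad\text{on }\p\C_\theta .
\end{equation}
If there is a solution, then $f$ is \emph{balanced}, that is, $\int_{\C_\theta}x'f=0$. For $k=n$ and $\theta\le\frac\pi2$ this condition suffices \cite{MWW0}. For $k<n$ the known results are expressed through
\[
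g=f^{-1/k},
\]
and we keep this notation throughout. They concern special cases of the condition
\begin{equation}\label{cond}
A[g]\ge0\quad\text{in }\C_\theta,\qquad \n_\mu g\le\cot\theta\,g\quad\text{on }\p\C_\theta .
\end{equation}

\medskip
\noindent\textbf{Theorem A} (Mei-Wang-Weng \cite[Theorem 1.1]{MWW})\textbf{.} {\it Let $\theta\le\frac\pi2$. Suppose that $f$ is joined to $1$ by a continuous path of positive balanced functions $f_t\in C^2(\C_\theta)$ with $f_t^{-1/k}$ convex and $\n_\mu f_t\ge0$. Then \eqref{eq} has a strictly convex $C^{3,\gamma}$ solution, unique up to horizontal translation.}

\medskip
\noindent\textbf{Theorem B} (Hu-Ivaki-Scheuer \cite{HIS})\textbf{.} {\it Let $\theta<\frac\pi2$, and let $f$ be smooth, positive and balanced, with \eqref{cond}. If $f$ is even, or if $\n_\mu g\equiv\cot\theta\,g$, then \eqref{eq} has a smooth strictly convex solution.}

\medskip
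Mei, Wang and Weng expected Theorem A to remain true for $\theta>\frac\pi2$. Later work treats $L_p$ and Orlicz versions of the problem, see for instance \cite{HI,MWZ}. The preservation of convexity at obtuse angles is left open in \cite{MWZ}.

\subsection{Main results}
We use a form of \eqref{cond} that involves no derivatives.

\begin{defn}
$\G$ is the class of support functions of nonempty compact convex subsets of $\overline{\R^{n+1}_+}$. Equivalently, it consists of the convex, positively $1$-homogeneous functions on $\R^{n+1}$ that are nondecreasing in $x_{n+1}$.
\end{defn}

For $\theta\le\frac\pi2$, a function $g\in C^2(\C_\theta)$ satisfies \eqref{cond} exactly when it is the restriction of an element of $\G$ (Lemma \ref{lemG}).

\begin{thm}\label{main}
Let $\theta\in(0,\frac\pi2]$ and $1\le k\le n-1$. Suppose that $g\in\G$ is positive on $\C_\theta$ and that $f=g^{-k}$ is balanced. Then \eqref{eq} has a strictly convex solution $h$, which belongs to $C^{2,\gamma}(\C_\theta)$ for all $\gamma\in(0,1)$ and is unique up to horizontal translation. Moreover,
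\[
C^{-1}\s\le A[h]\le C\s,\qquad C=C(n,\theta,\min f,\max f).
\]
If $f\in C^{m,\gamma}$, then $h\in C^{m+2,\gamma}$. In particular, every positive balanced $f\in C^2(\C_\theta)$ with \eqref{cond} is realized by a $C^{3,\gamma}$ strictly convex capillary hypersurface.
\end{thm}

This contains Theorems A and B. The next result shows that neither the boundary condition nor the range of angles can be improved. At obtuse angles there is a further necessary condition, $\int_{\C_\theta}x_{n+1}f\ge0$ (Proposition \ref{nec}), and adding it does not help.

\begin{thm}\label{sharp}
Let $\theta\in(0,\pi)$ and $1\le k\le n-1$.
\begin{enumerate}
\item Let $a\in\R$, and suppose that $a>\cot\theta$ or $\theta>\frac\pi2$. Then there is a smooth, positive, rotationally symmetric $g$ with $A[g]>0$ and $\n_\mu g\le ag$ for which \eqref{eq} has no convex solution.
\item Let $\theta>\frac\pi2$. Then there is an even $g\in\G$, smooth and positive on $\C_\theta$, with $\int_{\C_\theta}x_{n+1}f>0$, for which \eqref{eq} has no convex solution. This $f$ is joined to $1$ by a path as in Theorem A.
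\end{enumerate}
\end{thm}

So Theorem A fails at every obtuse angle. There is nevertheless an existence theorem at every such angle. Note that $g(E_{n+1})$ is the maximal height of the set with support function $g$.

\begin{thm}\label{obtuse}
Let $1\le k\le n-1$, $\theta_0\in(\frac\pi2,\pi)$ and $\La\ge1$. There is $\varepsilon=\varepsilon(n,\theta_0,\La)>0$ with the following property. Suppose that $\theta\in(\frac\pi2,\theta_0]$, that $g\in\G$ satisfies
\[
\La^{-1}|x'|\le g\le\La\quad\text{on }\C_\theta,\qquad 0<|\cos\theta|\,g(E_{n+1})\le\varepsilon,
\]
and that $f=g^{-k}$ is balanced. Then \eqref{eq} has a strictly convex solution, which belongs to $C^{2,\gamma}(\C_\theta)$ for all $\gamma\in(0,1)$ and is unique up to horizontal translation.
\end{thm}

Since $\La$ is arbitrary, $f$ need not be close to a constant or to a symmetric function. The constant $\varepsilon$ comes from a compactness argument and is not explicit. As in the closed case, our conditions are sufficient and do not characterize the solvable data.

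The proofs rest on two-sided curvature estimates that involve no second derivatives of $g$. For the upper bound we add $n\log g$ to a test function of Pogorelov type (cf.\ \cite{CW,SUW}). This term cancels both the Hessian of $g$ in the interior and the defect $\cot\theta-\n_\mu\log g$ on the boundary. For the lower bound we follow the viscosity approach to constant rank theorems of \cite{BIS,HIS}; see also \cite{SW}. The constants in those works depend on third derivatives of the solution, and we remove this dependence. At obtuse angles both estimates reduce to a bound on the curvature of $\p\Sigma$, which we obtain by comparison with the closed problem in one dimension less.

\medskip
\textbf{Organization of the article.} Section \ref{s2} collects preliminaries and necessary conditions. Section \ref{s3} contains the upper estimates, and Section \ref{s4} the lower bound for the principal radii. Theorems \ref{main}, \ref{sharp} and \ref{obtuse} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

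\section{Preliminaries}\label{s2}
\subsection{Elementary symmetric functions}
Let $1\le k\le n$, $F=\frac1k\log\s_k$ and $W=\operatorname{diag}(\la_1,\dots,\la_n)>0$. We write $\s_j(\la|i)$ and $\s_j(\la|il)$ for $\s_j$ with the indicated variables omitted, and $\s_{-1}=0$. Put
\[
F^i=\frac{\s_{k-1}(\la|i)}{k\s_k},\qquad \F=\sum_iF^i,\qquad q_{ij}=\frac{\s_{k-2}(\la|ij)}{k\s_k}\ \ (i\ne j),\qquad q_{ii}=0 .
\]

\begin{lem}\label{alg}
The following hold.
\begin{enumerate}
\item $\sum_i F^i\la_i=1$, $\ \sum_jq_{ij}\la_j=(k-1)F^i$, $\ F^j-F^i=(\la_i-\la_j)q_{ij}$, and $q_{ij}\la_j\le F^i$.
\item If $\la_1=\max\la_i$, then $\frac1n\le F^1\la_1\le1$ and $\la_1\le C(n)\s_k\F^{k-1}$.
\item For a symmetric matrix $\xi$,
\[
-D^2F(\xi,\xi)=k\Big(\sum F^i\xi_{ii}\Big)^2-\sum q_{ij}\xi_{ii}\xi_{jj}+\sum q_{ij}\xi_{ij}^2\ge\sum q_{ij}\xi_{ij}^2 .
\]
\item $\sum q_{ij}\zeta_i\zeta_j+\sum F^i\zeta_i^2/\la_i\ge0$ for all $\zeta\in\R^n$.
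\end{enumerate}
\end{lem}
\begin{proof}
Part (1) and the identity in (3) follow by expanding $\s_k$. The inequality in (3) is the concavity of $\log\s_k(\la)$. In (2), $F^1\la_1$ is the largest of the numbers $F^i\la_i$, and Newton's inequalities give $\s_1/\s_k\le C(\s_{k-1}/\s_k)^{k-1}$. The expression in (4) equals $(k\s_k)^{-1}\sum_{|I|=k}\big(\prod_{i\in I}\la_i\big)\big(\sum_{i\in I}\zeta_i/\la_i\big)^2$.
\end{proof}

We also need the inequalities of Alexandrov and G{\aa}rding for the polarization of $\s_m$, $2\le m\le n$ (see \cite{Ga} and \cite[Section 5.5]{Sch}). For $W,W'>0$ and symmetric $S$,
\begin{align}
\s_m(S,W,\dots,W)^2&\ge\s_m(S,S,W,\dots,W)\,\s_m(W),\label{G1}\\
\s_m(W',W,\dots,W)&\ge\s_m(W')^{1/m}\s_m(W)^{1-1/m}.\label{G2}
\end{align}
Equality holds only if $S$, respectively $W'$, is a multiple of $W$.

\subsection{Strictly convex capillary hypersurfaces}
The following facts hold for all $\theta\in(0,\pi)$; see \cite[Section 2]{MWWX} and \cite[Sections 2 and 4]{MWW}. A strictly convex $h\in C^2(\C_\theta)$ with the Robin condition in \eqref{eq} is the restriction of the support function of a capillary convex body $K\subset\overline{\R^{n+1}_+}$. The eigenvalues of $W=A[h]$ are the principal radii. The unit cap corresponds to $\ell=1-\cos\theta\,x_{n+1}>0$. For $C^2$ functions with the Robin condition,
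\begin{equation}\label{sym}
\int_{\C_\theta}u_0\,\s_m(A[u_1],\dots,A[u_m])\quad\text{is symmetric in }u_0,\dots,u_m .
\end{equation}
For smooth $h$, the tensor $W_{ijl}=\n_lW_{ij}$ is totally symmetric. For unit vectors $e_\alpha$ tangent to $\p\C_\theta$,
\begin{equation}\label{bd1}
W_{\alpha\mu}=0,\qquad W_{\alpha\alpha\mu}=\cot\theta\,(W_{\mu\mu}-W_{\alpha\alpha}).
\end{equation}
Let $W^\top$ be the restriction of $W$ to $T\p\C_\theta$. The base $\Omega=K\cap\p\R^{n+1}_+$ has support function $h_\Omega(y)=h(\sin\theta\,y,\cos\theta)/\sin\theta$ on $\Sp^{n-1}$. In orthonormal frames,
\begin{equation}\label{base}
A[h_\Omega]=\sin\theta\,W^\top .
\end{equation}
We write $Du=\n u+ux$ for the gradient of the $1$-homogeneous extension of $u$.

\begin{lem}\label{lemG}
If $g\in\G$, then $|Dg|\le2\max_{\C_\theta}g/\sin(\min\{\theta,\frac\pi2\})$, and \eqref{cond} holds whenever $g\in C^2(\C_\theta)$. Conversely, if $\theta\le\frac\pi2$, every $g\in C^2(\C_\theta)$ with \eqref{cond} extends to an element of $\G$.
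\end{lem}
\begin{proof}
For the gradient bound we may assume $\theta\le\frac\pi2$. Let $q$ belong to the set with support function $g$. Then $0\le q_{n+1}\le g(E_{n+1})$, and testing with the points of $\p\C_\theta$ gives $\sin\theta\,|q'|\le\max_{\C_\theta} g$. The second claim follows from the identity
\[
D_{n+1}g=\sin\theta\,(\cot\theta\,g-\n_\mu g)\quad\text{on }\p\C_\theta .
\]
For the converse, the extension of $g$ is convex on the convex cone over $\C_\theta$. The derivative $D_{n+1}g$ is nonnegative on the boundary of the cone and nondecreasing along vertical lines, so it is nonnegative everywhere. Thus the convex hull of $Dg(\C_\theta)$ lies in $\overline{\R^{n+1}_+}$, and its support function equals $g$ on $\C_\theta$.
\end{proof}

Every $g\in\G$ is a uniform limit on $\Sp^n$ of smooth elements of $\G$. To see this, approximate the set by bodies with smooth support functions and translate them slightly upwards.

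We close the section with necessary conditions. For bodies of revolution, conditions of the form \eqref{nec1} go back to Firey \cite{Fi}.

\begin{prop}\label{nec}
Let $\theta\in(0,\pi)$, and let $h\in C^2(\C_\theta)$ be a convex solution of \eqref{eq}. Then
\begin{equation}\label{nec1}
0\le(n-k)\int_{\C_\theta}x_{n+1}f=\sin\theta\int_{\p\C_\theta}\s_k(W^\top)\le\sin\theta\int_{\p\C_\theta}f .
\end{equation}
Moreover, let $p\in\Sp^n$ and $t=\<x,p\>$, and let $\psi\in C^1(\R)$ be nondecreasing with $\psi(t)=0$ on $\p\C_\theta$. Then
\begin{equation}\label{nec2}
\int_{\C_\theta}\big[(1-t^2)\psi'(t)-(n-k)t\psi(t)\big]f\ge0 .
\end{equation}
\end{prop}
\begin{proof}
The Newton tensor $T=\p\s_{k+1}/\p W$ has eigenvalues $\s_k(\la|i)\in[0,f]$ and trace $(n-k)\s_k(W)$. It is divergence free for every smooth $h$. Since $\n^2t=-t\s$, every $\psi\in C^1(\R)$ satisfies
\[
\int_{\C_\theta}\big[\psi'(t)T(\n t,\n t)-(n-k)t\psi(t)\s_k(W)\big]=\int_{\p\C_\theta}\psi(t)T(\n t,\mu).
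\]
This identity extends to $h\in C^2$ by approximation. As $|\n t|^2=1-t^2$, it gives \eqref{nec2}. For \eqref{nec1}, take $p=E_{n+1}$ and $\psi=1$. Then $\n t=-\sin\theta\,\mu$ and $T(\mu,\mu)=\s_k(W^\top)$ on the boundary.
\end{proof}

\section{A priori estimates}\label{s3}
Section \ref{s7} needs the estimates for closed hypersurfaces as well. In this section and the next, we therefore allow two cases:
\begin{itemize}
\item $M=\C_\theta$, $1\le k\le n-1$, and $g\in\G$;
\item $M=\Sp^n$, $1\le k\le n$, $g$ is any support function, and $\ell=1$.
\end{itemize}
The function $g$ is smooth and positive on $M$. The function $h$ is a smooth strictly convex solution of $F(W)=-\log g$, with the Robin condition if $M=\C_\theta$, and $K$ is the corresponding body. Translations are horizontal when $M=\C_\theta$.

\begin{thm}\label{est}
Suppose that $\La^{-1}\le g\le\La$ on $M$. If $M=\C_\theta$ with $\theta>\frac\pi2$, suppose also that
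\begin{equation}\label{extra}
W^\top\ge\La^{-1}\s\quad\text{on }\p\C_\theta .
\end{equation}
Then, after a translation, $\|h\|_{C^{2,\gamma}(M)}\le C(n,\theta,\La,\gamma)$ for every $\gamma\in(0,1)$.
\end{thm}

Below, $c$ and $C$ are positive constants that depend only on the data of the statement being proved.

\subsection{$C^0$ and $C^1$ estimates}
The first lemma follows the argument of \cite{HIS}.

\begin{lem}\label{diam}
The diameter of $K$ is bounded in terms of $n$, positive lower bounds for $f$ and $\theta$, and an upper bound for $\int_Mf$.
\end{lem}
\begin{proof}
Translate so that $0\in K$. By \eqref{sym}, $(n-k+1)\int h\s_{k-1}(W)=k\int\ell f$. Since $\s_{k-1}(W)\ge cf^{(k-1)/k}$, we get $\int h\le C$. Every $q\in K$ satisfies $\int h\ge\int\<q,x\>^+\ge c|q|$, where on a cap we use $q_{n+1}\ge0$.
\end{proof}

\begin{lem}\label{C0}
Under the assumptions of Theorem \ref{est}, after a translation,
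\[
h\ge c,\qquad |Dh|\le C,\qquad \int_M\det W\ge c .
\]
\end{lem}
\begin{proof}
By John's theorem, $p+E\subset K\subset p+(n+1)E$ for a centered ellipsoid $E$ with semi-axes $a_1\ge\dots\ge a_{n+1}$. The total $k$-th area measure of $K$ is a multiple of the intrinsic volume $V_k(K)$. Hence $\int_Mf\le CV_k(K)\le Ca_1\cdots a_k$, and Lemma \ref{diam} gives $a_k\ge c$. Let $\Pi$ be the span of the $k$ longest axes, and let $H$ be the support function of $K$ on $\R^{n+1}$.

Let $e$ be a unit vector such that the ball $B_{r_0}(e)$ lies in the cone over $M$, for a fixed $r_0\le\frac12$. We claim that the width $w=H(e)+H(-e)$ is at least $c$. On $\Pi$, the function $v(y)=H(e+y)-\<p,e+y\>$ satisfies
\[
v(0)\le w,\qquad v(y)\ge a_k|y|-w .
\]
Put $r=6w/a_k$. We may assume $r<r_0$. The function $v-\frac{a_k}{2r}|y|^2$ is at least $2w$ on $\{|y|=r\}$, so it has a local minimum at some $y$ with $|y|<r$. There $D^2H|_\Pi\ge a_k/r$. Since $D^2H\ge0$,
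\[
(a_k/r)^k\le\s_k(D^2H)(e+y)\le2^k\max f .
\]
Hence $r\ge c$, which proves the claim.

If $M=\Sp^n$, the claim holds for every $e$. Then $K$ contains a ball of radius $c$, and the lemma follows.

If $M=\C_\theta$, the choice $e=E_{n+1}$ gives a point $q\in K$ with $q_{n+1}\ge c$. We check that $\Omega$ contains an $n$-dimensional disc of radius $c$.
\begin{itemize}
\item For $\theta<\frac\pi2$, we have $h_\Omega(y)\ge\<q',y\>+q_{n+1}\cot\theta$.
\item For $\theta=\frac\pi2$, the even extension of $h$ across the equator is a $C^2$ support function. The claim applies in every direction to the doubled body.
\item For $\theta>\frac\pi2$, the function $h_\Omega-\La^{-1}\sin\theta$ is a support function, by \eqref{base} and \eqref{extra}.
\end{itemize}
Move the center of the disc to the origin. Then $h(x)\ge\max\{c|x'|,\<q,x\>\}\ge c'$ on $\C_\theta$, and $|Dh|\le\operatorname{diam}K$. Finally, $\int\det W=|\Sigma|\ge|\Omega|\ge c$.
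\end{proof}

\subsection{$C^2$ estimate}
Let $\LL=\frac{\p F}{\p W_{ij}}\n_i\n_j$. The next lemma is \cite[Lemma 5]{BCD} applied to our equation.

\begin{lem}\label{visc}
Let a smooth function $\vp$ touch $\la_{\max}(W)$ from above at an interior point. Diagonalize $W$ there with $\la_1=\vp$, and put $J=\{j:\la_j\ne\la_1\}$ and $\xi_{ij}=W_{ij1}$. Then $W_{abi}=\vp_i\delta_{ab}$ for all $a,b\notin J$ and all $i$, and
\begin{equation}\label{Lphi}
\LL\vp\ge-\frac{A[g]_{11}}g+\frac{g_1^2}{g^2}+\F\la_1-D^2F(\xi,\xi)+2\sum_i\sum_{j\in J}\frac{F^i\xi_{ij}^2}{\la_1-\la_j}.
\end{equation}
If $\vp$ touches $\la_{\min}(W)$ from below, the same holds with the inequality reversed.
\end{lem}
\begin{proof}
Work in a parallel frame along the geodesic with direction $e_i$ and parameter $t$. If $V(0)$ lies in the $\la_1$-eigenspace, then $W(V,V)-\vp|V|^2$ has a maximum at $t=0$. Constant fields $V$ give the first assertion. The field $V=e_1+t\sum_{j\in J}\frac{W_{1ji}}{\la_1-\la_j}e_j$ gives
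\[
\vp_{ii}\ge W_{11ii}+2\sum_{j\in J}\frac{W_{1ji}^2}{\la_1-\la_j}.
\]
Now use the commutation formula $W_{11ii}=W_{ii11}+\la_1-\la_i$, and differentiate $F(W)=-\log g$ twice. For $\la_{\min}$, the maximum becomes a minimum.
\end{proof}

\begin{lem}\label{pog}
Let $\eta=2+x_{n+1}$ or $\eta=\frac12-x_{n+1}$. Suppose that $g,h\ge\La^{-1}$ and $|Dg|,|Dh|\le\La$ on $U=M\cap\{\eta>0\}$. There are $B\ge n$ and $C$, depending only on $n$ and $\La$, such that
\[
P=\log\la_{\max}+n\log g-B\log h+(B+2)\log\eta
\]
is at most $C$ at each of its local maxima in $U\setminus\p M$.
\end{lem}
\begin{proof}
Put $\beta=B+2$. At a local maximum $x_0$, the function $\vp=e^{P(x_0)}g^{-n}h^B\eta^{-\beta}$ touches $\la_{\max}$ from above. Let $u=\log\vp$. In \eqref{Lphi} we apply Lemma \ref{alg}(3), and of the third order terms we keep only those containing $\xi_{1j}=\vp_j$ with $j\in J$. The coefficient of $\vp_j^2$ is
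\[
2q_{1j}+\frac{2F^1}{\la_1-\la_j}=\frac{2F^j}{\la_1-\la_j}\ge\frac{2F^j}{\la_1}.
\]
Therefore
\[
\LL u\ge-\frac{A[g]_{11}}{g\la_1}+\sum_jF^ju_j^2-2\sum_{j\notin J}F^ju_j^2 .
\]
Every positive function $v$ satisfies $\LL\log v=\sum F^jA[v]_{jj}/v-\F-\sum F^jv_j^2/v^2$. We have $A[g]\ge0$, $nF^1\ge1/\la_1$ and $A[\eta]\ge\frac\eta3\s$. Hence
\begin{align*}
n\LL\log g&\ge\frac{A[g]_{11}}{g\la_1}-n(1+\La^4)\F,\\
-B\LL\log h&\ge-B\La+B\F+B\sum F^j\frac{h_j^2}{h^2},\\
\beta\LL\log\eta&\ge-\frac{2\beta}3\F-\beta\sum F^j\frac{\eta_j^2}{\eta^2}.
\end{align*}
The left sides of the last four inequalities add up to zero. Moreover, $\beta\eta_j/\eta=Bh_j/h-ng_j/g-u_j$. Since $\beta=B+2$, the Cauchy-Schwarz inequality gives
\[
\beta\frac{\eta_j^2}{\eta^2}\le B\frac{h_j^2}{h^2}+n^2\La^4+u_j^2 .
\]
Adding up, we find a constant $C_0=C_0(n,\La)\ge n$ such that
\[
0\ge\Big(\frac B3-C_0\Big)\F-B\La-2\sum_{j\notin J}F^ju_j^2 .
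\]
Take $B=3C_0+3$. For $j\notin J$ we have $F^j=F^1\le1/\la_1$, and $|u_j|\le C/\eta$. Thus $\F\le C+C/(\la_1\eta^2)$. So either $\la_1\eta^2\le1$, or $\F\le C$, and then $\la_1\le C$ by Lemma \ref{alg}(2). In both cases $P(x_0)\le C$.
\end{proof}

On $\p\C_\theta$ put $b=\cot\theta-\n_\mu\log g$. By Lemma \ref{lemG}, $b\ge0$. Differentiating the equation in the direction $\mu$ and using \eqref{bd1}, we obtain
\begin{equation}\label{bd2}
F^\mu W_{\mu\mu\mu}=b-\cot\theta\,\F\,W_{\mu\mu}.
\end{equation}

\begin{lem}\label{C2}
Under the assumptions of Theorem \ref{est}, $W\le C\s$ on $M$.
\end{lem}
\begin{proof}
By Lemmas \ref{lemG} and \ref{C0}, we may apply Lemma \ref{pog} with $\eta=2+x_{n+1}$. It remains to consider a maximum of $P$ on $\p\C_\theta$.

Let $\theta>\frac\pi2$. Besides $\la_{\max}$ there are at least $n-2\ge k-1$ tangential eigenvalues. So \eqref{extra} gives
\begin{equation}\label{bd3}
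\la_{\max}\le\La^{k-1}f\quad\text{on }\p\C_\theta ,
\end{equation}
and $P\le C$.

Let $\theta\le\frac\pi2$. By \eqref{bd1}, we can choose a unit eigenvector $e_1$ for $\la_{\max}$ that is tangential or equal to $\mu$. Since $\n_\mu\eta=-\sin\theta$ and $B\ge n$, at the maximum we have
\[
0\le\frac{W_{11\mu}}{\la_1}+n(\cot\theta-b)-B\cot\theta-\frac{(B+2)\sin\theta}\eta<\frac{W_{11\mu}}{\la_1}-nb .
\]
If $e_1$ is tangential, then $W_{11\mu}\le0$ by \eqref{bd1}. If $e_1=\mu$, then $W_{11\mu}/\la_1\le b/(F^1\la_1)\le nb$ by \eqref{bd2}. Both cases give a contradiction.
\end{proof}

\subsection{$C^{2,\gamma}$ estimate}
We use the following result of Caffarelli \cite[Chapter 8]{CC} in the interior and of Li-Zhang \cite[Theorem 1.3]{LZ} at the boundary. Let $\Phi$ be concave and uniformly elliptic, and let $\Phi(D^2u)=\psi$, with a smooth homogeneous linear oblique condition on a smooth part of the boundary. For some $\alpha\in(0,1)$ depending only on dimension, ellipticity and obliqueness, the local $C^{2,\alpha}$ norm of $u$ up to that part of the boundary is at most $C(\|u\|_{C^0}+\|\psi\|_{C^\alpha}+|\Phi(0)|)$.

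\begin{lem}\label{holder}
Let $U'\Subset U$ be relatively open in $M$. Suppose that $g\ge\La^{-1}$, $|Dg|,|Dh|\le\La$ and $W\le\La\s$ on $U$. Then $\|h\|_{C^{2,\gamma}(U')}\le C$ for every $\gamma\in(0,1)$. The constant is locally uniform in $\theta\in(0,\pi)$.
\end{lem}
\begin{proof}
The matrix $W$ ranges in the compact convex set $\{0\le W\le\La I,\ \s_k\ge\La^{-k}\}$. On a compact convex neighborhood of this set, $F$ is smooth, concave and uniformly elliptic. Extend $F$ from that neighborhood to all symmetric matrices as the infimum of its tangent affine functions.

Choose local conformal coordinates $y$ in which $\p M$ is flat. Then $W=a(y)\p^2h+R(y)$, where $a$ is smooth and positive. The term $R$ is linear in $h$ and $\p h$, so it is uniformly Lipschitz. On a ball or half-ball $B_r$ of small radius about $y_0$, we have
\[
F\big(a(y_0)\p^2h+R(y_0)\big)=\psi,\qquad \|\psi\|_{C^\alpha(B_r)}\le C+Cr[\p^2h]_{\alpha;B_r}.
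\]
After rescaling, the quoted result gives
\[
r^{2+\alpha}[\p^2h]_{\alpha;B_{r/2}}\le C+Cr\cdot r^{2+\alpha}[\p^2h]_{\alpha;B_r}.
\]
For small $r$ the last term is absorbed by the usual covering argument. This bounds $h$ locally in $C^{2,\alpha}$.

If $Z$ is a Killing field of $\Sp^n$, then $v=Zh$ solves $\LL v+\F v=-Z\log g$, whose right side is bounded. If $Z$ is tangent to $\p M$, then $v$ also satisfies the Robin condition. The linear $W^{2,p}$ estimates bound $v$ in $C^{1,\gamma}$: in the interior for all $Z$, and up to the boundary for tangential $Z$. This controls all second derivatives of $h$ in $C^\gamma$ except the double normal one near $\p M$, which is recovered from the equation.
\end{proof}

With difference quotients, the last step shows that any strictly convex $C^{2,\alpha}$ solution with Lipschitz $f$ lies in $C^{2,\gamma}$ for all $\gamma<1$.

\begin{proof}[\textbf{Proof of Theorem \ref{est}}]
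Combine Lemmas \ref{C0}, \ref{C2} and \ref{holder}.
\end{proof}

\section{Convexity}\label{s4}
In this section the assumptions of Theorem \ref{est} are in force. By Lemmas \ref{alg} and \ref{C2}, we have $c\le F^i\le C$ and $q_{ij}\le C$. For $\theta\le\frac\pi2$, the boundary computation in the next lemma is that of \cite[Theorem 3.1]{HIS}.

\begin{lem}\label{key}
There is $C_1=C_1(n,\theta,\La)$ such that, if a smooth $\vp$ touches $\la_{\min}(W)$ from below at $x_0$, then at $x_0$
\begin{align*}
\LL\vp&\le C_1(\vp+|\n\vp|+|\n\vp|^2)&&\text{if }x_0\notin\p M,\\
\n_\mu\vp&\ge-C_1\vp&&\text{if }x_0\in\p M .
\end{align*}
\end{lem}
\begin{proof}
Let $x_0$ be interior, and use the notation of Lemma \ref{visc}. Put $\xi_i=\xi_{ii}$ and $m=\sum F^i\xi_i=-g_1/g$, so that $|m|\le C$. We have $A[g]\ge0$, and $0<\la_j-\la_1\le\la_j$ for $j\in J$. Lemmas \ref{visc} and \ref{alg}(3) therefore give
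\[
\LL\vp\le\F\la_1+(k+1)m^2-\sum q_{ij}\xi_i\xi_j+\sum q_{ij}\xi_{ij}^2-2\sum_i\sum_{j\in J}\frac{F^i\xi_{ij}^2}{\la_j}.
\]
Consider a pair $i\ne j$. If neither index is in $J$, then $\xi_{ij}=0$. If $j\in J$, the total coefficient of $\xi_{ij}^2$ is at most $2q_{ij}-2F^i/\la_j\le0$. Also, $\xi_j=W_{1jj}=0$ when $j\notin J$ and $j\ne1$. Hence $\LL\vp\le\F\la_1+Q$, where
\[
Q=(k+1)m^2-\sum q_{ij}\xi_i\xi_j-2\sum_{j\ne1}\frac{F^j\xi_j^2}{\la_j}.
\]
Put $\zeta_i=\xi_i-m\la_i$, so that $\sum F^i\zeta_i=0$. By Lemma \ref{alg}(1),
\[
\sum q_{ij}\xi_i\xi_j=(k-1)m^2+\sum q_{ij}\zeta_i\zeta_j,\qquad
\sum_j\frac{F^j\xi_j^2}{\la_j}=m^2+\sum_j\frac{F^j\zeta_j^2}{\la_j}.
\]
Since $(\xi_1^2-\zeta_1^2)/\la_1=2m\xi_1-m^2\la_1$, it follows that
\[
Q=-\sum q_{ij}\zeta_i\zeta_j-2\sum_{j\ne1}\frac{F^j\zeta_j^2}{\la_j}+2F^1(2m\xi_1-m^2\la_1).
\]
Apply Lemma \ref{alg}(4) to $(0,\zeta_2,\dots,\zeta_n)$. This yields
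\[
Q\le-2\zeta_1\sum_{j\ne1}q_{1j}\zeta_j-\sum_{j\ne1}\frac{F^j\zeta_j^2}{\la_j}+C|\xi_1|
\le\zeta_1^2\sum_{j\ne1}\frac{q_{1j}^2\la_j}{F^j}+C|\xi_1| .
\]
As $\xi_1=\vp_1$, $\zeta_1=\vp_1-m\vp$ and $0<\vp\le C$, the interior inequality follows.

Let $x_0\in\p M$. Choose a unit eigenvector $e_1$ for $\la_{\min}$ that is tangential or equal to $\mu$. Then $\n_\mu\vp\ge W_{11\mu}$. If $e_1=\mu$, then $W_{11\mu}\ge-C\vp$ by \eqref{bd2}. If $e_1$ is tangential, we use \eqref{bd1}. For $\theta\le\frac\pi2$ it gives $W_{11\mu}\ge0$. For $\theta>\frac\pi2$ it gives $W_{11\mu}\ge-C\ge-C\La\vp$, by \eqref{extra}.
\end{proof}

\begin{thm}\label{convex}
Under the assumptions of Theorem \ref{est}, $W\ge c\s$ on $M$, with $c=c(n,\theta,\La)>0$.
\end{thm}
\begin{proof}
Since $\int\det W\ge c$ and $W\le C\s$, we have $\la_{\min}\ge c$ at some point. By Theorem \ref{est}, there are uniform $r,c_1>0$ and a geodesic ball $B_{2r}(p)\subset M$ such that $\la_{\min}\ge c_1$ on $B_r(p)$.

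If $M=\C_\theta$, let $Y$ be the stereographic projection from $-E_{n+1}$, which maps $M$ onto a Euclidean ball, and put $\rho=-|Y(x)-Y(p)|^2$. If $M=\Sp^n$, put $\rho=\<x,p\>$. In both cases $\n_\mu\rho\le-c$ on $\p M$, and at each point outside $B_r(p)$ either $|\n\rho|\ge c$ or $\n^2\rho\ge c\s$.

The function $z=\delta e^{N\rho}$ satisfies $\LL z\ge(cN^2|\n\rho|^2+N\LL\rho)z$. Also $2C_1N|\n\rho|\le\frac c2N^2|\n\rho|^2+C$. So for a large uniform $N$,
\[
\LL z>C_1(z+2|\n z|)\quad\text{in }M\setminus B_r(p),\qquad \n_\mu z<-C_1z\quad\text{on }\p M .
\]
Fix a uniform $\delta>0$ such that $z\le c_1$ and $|\n z|\le1$. Suppose that $t=\min_M\la_{\min}/z<1$. Then $t>0$, and $tz$ touches $\la_{\min}$ from below at a point outside $B_r(p)$. This contradicts Lemma \ref{key}. Hence $\la_{\min}\ge z\ge c$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
Uniqueness and openness hold at every angle. The arguments are those of \cite{Ch,GMTZ,MWW}, and we include them because our solutions are less regular.

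\begin{prop}\label{open}
Let $\theta\in(0,\pi)$, and let $h\in C^{2,\gamma}(\C_\theta)$ be a strictly convex solution of \eqref{eq}.
\begin{enumerate}
\item Every strictly convex $C^2$ solution has the form $h+\<a,x'\>$ with $a\in\R^n$.
\item Let $\theta_j\to\theta$, and identify $\C_{\theta_j}$ with $\C_\theta$ by a dilation in stereographic coordinates. Let $f_j$ be balanced on $\C_{\theta_j}$, with $f_j\to f$ in $C^\gamma$. For large $j$, the problem with data $(\theta_j,f_j)$ has a strictly convex solution $h_j$, and $h_j\to h$ in $C^{2,\gamma}$.
\end{enumerate}
\end{prop}
\begin{proof}
After a translation, $h>0$. Suppose that $v$ satisfies the Robin condition and $\s_k(A[v],W,\dots,W)=0$. Multiply by $v$, integrate, and use \eqref{sym}. We get
\[
\int h\,\s_k(A[v],A[v],W,\dots,W)=0\quad(k\ge2),\qquad \int\ell\,\s_2(A[v])=0\quad(k=1).
\]
By \eqref{G1}, the integrand is negative wherever $A[v]\ne0$. So $v$ is linear, and the Robin condition forces $v=\<a,x'\>$. This identifies the kernel of the linearized problem, and it proves (1) for $k=1$.

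Let $k\ge2$, and let $\tilde h>0$ be another strictly convex solution. By \eqref{sym} and \eqref{G2},
\[
\int\tilde hf=\int h\,\s_k(A[\tilde h],W,\dots,W)\ge\int hf .
\]
Exchanging $h$ and $\tilde h$ shows that equality holds. Thus $A[\tilde h]$ is pointwise a multiple of $W$, and so equals $W$. This proves (1).

The linearized Robin problem is Fredholm of index zero. By \eqref{sym} and the description of the kernel, its range consists of the balanced functions. Hence the map
\[
(u,a)\mapsto\big(\s_k(A[u])+\<a,x'\>,\ \n_\mu u-\cot\theta\,u\big)
\]
from $C^{2,\gamma}\times\R^n$ to $C^\gamma(\C_\theta)\times C^{1,\gamma}(\p\C_\theta)$ has a surjective differential at $(h,0)$, with finite-dimensional kernel. The implicit function theorem gives $h_j\to h$ with the Robin condition for $\theta_j$ and $\s_k(A[h_j])+\<a_j,x'\>=f_j$. By \eqref{sym}, $\s_k(A[h_j])$ is balanced. So is $f_j$, and therefore $a_j=0$.
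\end{proof}

The next lemma constructs the path. It uses the reflection argument of Guan-Ni \cite{GN}, which was adapted to capillary support functions in \cite{HIS}. We observe that the argument needs only $g\in\G$.

\begin{lem}\label{bal}
Let $X=\C_\theta$ or $X=\Sp^{n-1}\times\{0\}$, and let $g$ be positive and continuous on $X$. There is at most one $a=a(g)\in\R^n$ such that
\[
g-\<a,x'\>>0\ \text{ on }X,\qquad\int_X(g-\<a,x'\>)^{-k}x'=0 .
\]
The set of $g$ for which $a(g)$ exists is open in $C^0(X)$, and $a$ is continuous on it. If $g\in\G$ and $X\subset\{x_{n+1}\ge0\}$, then $a(g)$ exists.
\end{lem}
\begin{proof}
Let $\Psi'(s)=-s^{-k}$. We seek a critical point of the strictly convex function
\[
\mathcal E(a)=\int_X\Psi(g-\<a,x'\>)
\]
on the bounded open convex set $O=\{a:\<a,x'\><g\text{ on }X\}$, which contains $0$. Strict convexity gives uniqueness. It also gives openness and continuity, because a strict interior minimum persists under uniformly small perturbations.

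Now let $g$ be the support function of $L\subset\overline{\R^{n+1}_+}$, and let $X\subset\{x_{n+1}\ge0\}$. By Fatou's lemma, $\mathcal E$ attains its minimum over $\overline O$ at some $a_*$. Suppose that $a_*\in\p O$.

There is an outer unit normal $e$ of $O$ at $a_*$ such that $a_*-te\in O$ for small $t>0$. Indeed, let $\mathcal N$ be the normal cone at $a_*$. If $-\mathcal N$ did not meet $O-a_*$, some $w\ne0$ would satisfy $\<w,\cdot\>\le0$ on $O-a_*$ and on $\mathcal N$. Then $w\in\mathcal N$, and so $|w|^2\le0$, which is impossible.

For $q\in L$ and $x\in X$ we have $\<q',x'\>\le\<q,x\>\le g(x)$. So $q'\in\overline O$, and $\<q'-a_*,e\>\le0$. Put $g_*=g-\<a_*,x'\>$ and $\bar x=x-2\<x,e\>e$. It follows that
\[
g_*(\bar x)\ge g_*(x)\quad\text{on }X_+=X\cap\{\<x,e\>>0\}.
\]
Since $g_*+t\<x,e\>>0$ for small $t>0$, we have $g_*(\bar x)>0$ on $X_+$, and all zeros of $g_*$ lie in $X_+$. There is at least one zero, because $a_*\in\p O$. Now
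\[
\frac d{dt}\mathcal E(a_*-te)=-\int_{X_+}\Big[\big(g_*(x)+t\<x,e\>\big)^{-k}-\big(g_*(\bar x)-t\<x,e\>\big)^{-k}\Big]\<x,e\> .
\]
As $t\downarrow0$, the bracket increases to a nonnegative limit, which is positive near a zero of $g_*$. By monotone convergence, the derivative is negative for small $t$. Convexity gives $\limsup_{t\downarrow0}\mathcal E(a_*-te)\le\mathcal E(a_*)$, so this contradicts minimality. Hence $a_*\in O$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First let $g$ be smooth on $\C_\theta$. The constant $1$ satisfies \eqref{cond}. By Lemmas \ref{lemG} and \ref{bal}, there is a continuous path $a_t$ with $a_0=a_1=0$ such that
\[
g_t=(1-t)+tg-\<a_t,x'\>
\]
is positive on $\C_\theta$, extends to an element of $\G$, and has $g_t^{-k}$ balanced. The functions $g_t$ have uniform positive upper and lower bounds.

Consider the set of $t\in[0,1]$ for which \eqref{eq} has a smooth strictly convex solution with right side $g_t^{-k}$. It contains $0$, where a multiple of $\ell$ is a solution. It is open by Proposition \ref{open}, and closed by Theorems \ref{est} and \ref{convex}. In both steps smoothness follows from Schauder theory. So the set contains $1$.

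In general, approximate $g$ uniformly by smooth $g_j\in\G$. By Lemma \ref{bal}, $a(g_j)\to0$, so we may assume that $g_j^{-k}$ is balanced. Theorems \ref{est} and \ref{convex} apply uniformly to the corresponding solutions. A subsequence converges in $C^2$ to a solution with the stated bounds. Uniqueness is Proposition \ref{open}(1), and higher regularity follows from Schauder theory for oblique problems.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}
\begin{proof}[\textbf{Proof of part (1)}]
Let $s$ be the polar angle, so that $x_{n+1}=\cos s$.

\textbf{Case 1.} $\theta\le\frac\pi2$ and $a>\cot\theta$. Take
\[
g=\sqrt{|x'|^2+\delta^2}+\epsilon(1-x_{n+1}).
\]
The first term is the support function of an ellipsoid, so $A[g]\ge\epsilon\s$. For $\delta=0$ we have $g=\sin s\,(1+\epsilon\tan\frac s2)$. Fix $\epsilon>0$ so small that this function satisfies $\n_\mu g<ag$. For this function $f\sin^ks$ is strictly decreasing, and hence
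\[
(n-k)\int_0^\theta f\cos s\,\sin^{n-1}s\,ds=\int_0^\theta f\sin^ks\ d(\sin^{n-k}s)>f(\theta)\sin^n\theta .
\]
Both strict inequalities persist for small $\delta>0$. The second violates the upper bound in \eqref{nec1}.

\textbf{Case 2.} $\theta>\frac\pi2$. Take $g=x_{n+1}-\cos\theta+\delta$. Then $A[g]=(\delta-\cos\theta)\s>0$, and $\n_\mu g=-\sin\theta\le a\delta=ag$ on the boundary for small $\delta>0$. As $\delta\to0$, we have $\int x_{n+1}f\to-\infty$. This violates the lower bound in \eqref{nec1}.
\end{proof}

\begin{proof}[\textbf{Proof of part (2)}]
Put $d=n-k\ge1$, $z=(x_1,\dots,x_k)$ and $\Sp^d=\Sp^n\cap\{z=0\}$. Fix $\alpha$ with $1-\sin^d\theta<\alpha<1$. Extend $\ell$ as the support function of the solid unit cap, and define
\[
g_\delta=|z|+\delta\ell+\delta^\alpha\max\{x_{n+1},0\}.
\]
Then $g_\delta\in\G$, and $g_\delta$ is even and positive on $\C_\theta$. We claim that every $\chi\in C^0(\C_\theta)$ satisfies
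\begin{equation}\label{conc}
\lim_{\delta\to0}\frac1{|\Sp^{k-1}|\log(1/\delta)}\int_{\C_\theta}\chi g_\delta^{-k}
=I(\chi):=\int_{\Sp^d\cap\C_\theta}\chi-(1-\alpha)\int_{\Sp^d\cap\{x_{n+1}>0\}}\chi .
\end{equation}
Extend $\chi$ by zero. Write $x=(\sin r\,\omega,\cos r\,y)$ with $\omega\in\Sp^{k-1}$, $y\in\Sp^d$ and $0<r<\frac\pi2$. The volume element is $\sin^{k-1}r\cos^dr\,dr\,d\omega\,dy$. For fixed $y$ and small $r$, the difference $g_\delta-\sin r$ is comparable to $\delta^\alpha$ if $y$ is above the equator, and to $\delta$ if $y$ is below it. Moreover, for each $r_0>0$,
\[
\int_0^{r_0}\frac{r^{k-1}\,dr}{(r+\epsilon)^k}=\log\frac1\epsilon+O(1)\quad\text{as }\epsilon\to0 .
\]
So, for almost every $y$, the integral in $r$ divided by $\log(1/\delta)$ tends to $\alpha\chi(0,y)$ in the first case and to $\chi(0,y)$ in the second. These quotients are bounded, because $g_\delta\ge\sin r+c\delta$. Dominated convergence proves \eqref{conc}.

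We apply \eqref{conc} twice. First,
\[
I(x_{n+1})=\frac{|\Sp^{d-1}|}d\,(\sin^d\theta-1+\alpha)>0 .
\]
Second, since $\theta>\frac\pi2$, there are $p\in\Sp^d$ with $p_{n+1}<0$ and an open geodesic ball $B_R(p)$ that meets the equator and has closure in the interior of $\C_\theta$. Put $t=\<x,p\>$. Choose a smooth nondecreasing $\psi\ge0$ such that $\psi(t)>0$ exactly on $B_R(p)$, and let
\[
\chi=(1-t^2)\psi'(t)-(n-k)\,t\psi(t).
\]
On $\Sp^d$ we have $\chi=\operatorname{div}_{\Sp^d}(\psi(t)\n t)$. The divergence theorem gives
\[
I(\chi)=(1-\alpha)\,p_{n+1}\int_{\Sp^d\cap\{x_{n+1}=0\}}\psi(t)<0 .
\]

Fix $\delta$ so small that $\int x_{n+1}g_\delta^{-k}>0$ and $\int\chi g_\delta^{-k}<0$. Approximate $g_\delta$ by a smooth element of $\G$, and let $g$ be the even part of the approximation. If the approximation is close enough, $g$ is positive on $\C_\theta$ and both inequalities hold for $f=g^{-k}$. By \eqref{nec2}, there is no convex solution.

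Finally, the functions $f_t=(1-t+tg)^{-k}$ are even, hence balanced, and $f_t^{-1/k}$ is convex. They satisfy $\n_\mu f_t\ge0$, because $\n_\mu g\le\cot\theta\,g<0$.
\end{proof}

\section{Proof of Theorem \ref{obtuse}}\label{s7}
Fix $\theta_0$, and assume without loss of generality that $\La\ge2$. Let $\A(\La,\tau)$ be the set of pairs $(\theta,g)\in(\frac\pi2,\theta_0]\times\G$ such that
\[
\La^{-1}|x'|\le g\le\La\quad\text{on }\C_\theta,\qquad0<g(E_{n+1})\le\tau .
\]
Suppose that $(\theta_j,g_j)\in\A(\La,\tau_j)$ and $\tau_j\to0$. Along a subsequence, $\theta_j\to\theta\in[\frac\pi2,\theta_0]$ and $g_j\to g_\infty$ uniformly on $\Sp^n$. Here $g_\infty=g_\infty(x')$ is the support function of a convex body in $\R^n$, and $\La^{-1}\le g_\infty\le\La$ on $\Sp^{n-1}$. We call such a subsequence \emph{flattening}. Since $|x'|^{-k}$ is integrable, dominated convergence gives
\begin{equation}\label{L1}
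g_j^{-k}\mathbf 1_{\C_{\theta_j}}\to g_\infty^{-k}\mathbf 1_{\C_\theta}\quad\text{in }L^1(\Sp^n).
\end{equation}
In polar coordinates $x=(\sin s\,y,\cos s)$, the limit measure is $g_\infty(y)^{-k}\sin^{n-k-1}s\,ds\,dy$.

\begin{lem}\label{bal2}
There are $\La_1$ and $\tau_1>0$, depending only on $n,\theta_0,\La$, such that for $\tau\le\tau_1$ and $(\theta,g)\in\A(\La,\tau)$, the vector $a(g)$ of Lemma \ref{bal} exists for $X=\C_\theta$, and $(\theta,g-\<a(g),x'\>)\in\A(\La_1,\tau)$.
\end{lem}
\begin{proof}
The support functions on $\Sp^{n-1}$ with values in $[\La^{-1},\La]$ form a compact set. By Lemma \ref{bal} on $\Sp^{n-1}$, there is $\La_1\ge2$ such that each such function $g_\infty$ satisfies
\[
2/\La_1\le g_\infty-\<a(g_\infty),\cdot\>\le\La_1/2\quad\text{on }\Sp^{n-1}.
\]
It suffices to prove the assertion for large $j$ along any flattening sequence.

Let $|a-a(g_\infty)|\le1/(2\La_1)$. For large $j$, independently of $a$,
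\[
|x'|/\La_1\le g_j-\<a,x'\>\le\La_1\quad\text{on }\C_{\theta_j}.
\]
The upper bound follows from uniform convergence. So does the lower bound where $x_{n+1}\le0$, since $|x'|\ge\sin\theta_0$ there. It extends to $x_{n+1}>0$ because $g_j$ is nondecreasing in $x_{n+1}$.

By dominated convergence, the functions $\mathcal E$ of $g_j$ on $\C_{\theta_j}$ converge uniformly on this ball of vectors $a$. Up to an additive constant, the limit is a positive multiple of the function $\mathcal E$ of $g_\infty$ on $\Sp^{n-1}$, which has a strict minimum at the center. So for large $j$ there is a critical point in the ball.
\end{proof}

The main step is a bound on the curvature of $\p\Sigma$ that improves itself.

\begin{lem}\label{boot}
There are $\kappa,\tau_2>0$, depending only on $n,\theta_0,\La_1$, with $3\kappa\le\binom{n-1}k^{-1/k}$ and the following property. Let $(\theta,g)\in\A(\La_1,\tau_2)$ with $g$ smooth on $\C_\theta$, and let $h$ be a smooth strictly convex solution of \eqref{eq}. If $W^\top\ge\kappa\s$ on $\p\C_\theta$, then $W^\top\ge2\kappa\s$ on $\p\C_\theta$.
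\end{lem}
\begin{proof}
Let $g_\infty$ be a support function on $\Sp^{n-1}$ with $\La_1^{-1}\le g_\infty\le\La_1$ and $\int yg_\infty^{-k}=0$. We first show that the closed problem
\begin{equation}\label{closed}
\s_k(A[u])=g_\infty^{-k}\quad\text{on }\Sp^{n-1}
\end{equation}
has a $C^2$ solution with $A[u]\ge3\kappa\s$, where $\kappa=\kappa(n,\La_1)>0$. For $n=2$ the equation is $u''+u=1/g_\infty$, and this is clear. For $n\ge3$, approximate $g_\infty$ by smooth support functions and balance them by Lemma \ref{bal}. The results of \cite{CY,GM,STW} quoted in the introduction solve the approximate problems. Theorems \ref{est} and \ref{convex} on $\Sp^{n-1}$ allow us to pass to the limit. The case $g_\infty=1$ shows that $3\kappa\le\binom{n-1}k^{-1/k}$.

By the Alexandrov-Fenchel-Jessen theorem \cite[Section 8.1]{Sch}, a convex body with interior points is determined up to translation by its $k$-th area measure. So every strictly convex $C^2$ solution of \eqref{closed} satisfies $A[u]\ge3\kappa\s$.

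Suppose that the lemma fails for this $\kappa$. Then there is a flattening sequence with solutions $h_j$ such that $W_j^\top\ge\kappa\s$ everywhere, while $W_j^\top\ge2\kappa\s$ fails somewhere. By \eqref{base}, we may assume that the base $\Omega_j$ contains the disc of radius $\kappa\sin\theta_0$ about the origin. By Lemma \ref{diam} and \eqref{L1}, $|Dh_j|\le C$. On $\C_{\theta_j}\cap\{x_{n+1}\le\frac12\}$ we have $|x'|\ge c$, and hence $g_j,h_j\ge c$. As in \eqref{bd3}, $W_j\le C\s$ on $\p\C_{\theta_j}$.

Lemma \ref{pog} with $\eta=\frac12-x_{n+1}$ now bounds $W_j$ on $\{x_{n+1}\le\frac14\}$. Lemma \ref{holder} then bounds $h_j$ in $C^{2,\gamma}$ near the boundary. Along a subsequence, $h_{\Omega_j}\to u$ in $C^2(\Sp^{n-1})$, and $u$ is strictly convex.

We claim that $u$ solves \eqref{closed}. Since $\s_k(W_j^\top)\le g_j^{-k}$ on the boundary, \eqref{base} gives $\s_k(A[u])\le g_\infty^{-k}$. By \eqref{L1}, the identity in \eqref{nec1} passes to the limit and becomes
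\[
\sin^{n-k}\theta\int_{\Sp^{n-1}}g_\infty^{-k}=\sin^{n-k}\theta\int_{\Sp^{n-1}}\s_k(A[u]).
\]
This proves the claim, and in particular $\int yg_\infty^{-k}=0$. Hence $A[u]\ge3\kappa\s$. By \eqref{base}, $W_j^\top\ge2\kappa\s$ for large $j$, a contradiction.
\end{proof}

The continuity method will start from a body of revolution, which we construct as in \cite{Fi}.

\begin{lem}\label{start}
Let $\bar g=\sqrt{|x'|^2+\delta^2x_{n+1}^2}+\delta x_{n+1}$ and $\theta\in(\frac\pi2,\theta_0]$. For all small $\delta>0$ we have $(\theta,\bar g)\in\A(2,2\delta)$, and \eqref{eq} with $f=\bar g^{-k}$ has a smooth strictly convex solution with $W^\top\ge\kappa\s$.
\end{lem}
\begin{proof}
The first assertion is clear. Regard $f$ as a function of the polar angle $s$, and put $c_0=\frac1k\binom{n-1}{k-1}$. Define $\rho(s)>0$ and $r(s)$ on $[0,\theta]$ by
\[
c_0\rho^k\sin^ns=\int_0^sf(t)\cos t\,\sin^{n-1}t\,dt,\qquad c_0\big(kr\rho^{k-1}+(n-k)\rho^k\big)=f .
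\]
The integral increases on $[0,\frac\pi2]$ and decreases afterwards. Its value at $\theta$ tends to $\sin^{n-k}\theta/(n-k)$ as $\delta\to0$. So for small $\delta$, both $\rho$ and $r$ are well defined and extend to smooth even functions of $s$, with $r(0)=\rho(0)>0$. Moreover $\rho(\theta)\to\binom{n-1}k^{-1/k}/\sin\theta\ge3\kappa$.

Differentiating the first identity gives $(\rho\sin s)'=r\cos s$. Integration by parts gives
\[
c_0kr\rho^{k-1}\sin^ns=\int_0^s\sin^{n-k}t\,\big(f\sin^kt\big)'\,dt .
\]
For $y\in\Sp^{n-1}$, the function $f\sin^kt=\bar g(y,\cot t)^{-k}$ is strictly increasing, so $r>0$. Now set
\[
h(s)=\rho\sin^2s+\cos s\int_s^\theta r(t)\sin t\,dt .
\]
Then $h''+h=r$, $\ h+\cot s\,h'=\rho$, and $h'(\theta)=\cot\theta\,h(\theta)$. So $A[h]$ has eigenvalues $r,\rho,\dots,\rho$, and $h$ is the required solution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{obtuse}}]
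\textbf{Step 1.} We find $\tau_0>0$ such that \eqref{eq} is solvable whenever $(\theta,g)\in\A(\La,\tau_0)$ and $g^{-k}$ is balanced. Take $\La_1,\tau_1$ from Lemma \ref{bal2}, applied with $2\La$ in place of $\La$. Take $\kappa,\tau_2$ from Lemma \ref{boot}, and put $\tau_0=\frac12\min\{\tau_1,\tau_2\}$.

First let $(\theta,g)\in\A(2\La,2\tau_0)$, with $g$ smooth and $g^{-k}$ balanced. Choose $\bar g$ as in Lemma \ref{start}, with $\delta\le\tau_0$. By Lemmas \ref{bal} and \ref{bal2}, there is a continuous path
\[
g_t=(1-t)\bar g+tg-\<a_t,x'\>,\qquad a_0=a_1=0,
\]
such that $(\theta,g_t)\in\A(\La_1,\tau_2)$ and $g_t^{-k}$ is balanced. By compactness, the $g_t$ have a common positive lower bound on $\C_\theta$.

Consider the set of $t$ for which there is a smooth strictly convex solution with $W^\top\ge\kappa\s$. It contains $0$ by Lemma \ref{start}. It is closed by Theorems \ref{est} and \ref{convex}. It is open by Lemma \ref{boot} and Proposition \ref{open}. So it contains $1$.

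Now let $(\theta,g)\in\A(\La,\tau_0)$, with $g^{-k}$ balanced. Since $g>0$ on $\C_\theta$, Lemma \ref{bal} shows that $g$ is a uniform limit of smooth data of the kind just treated. Their solutions satisfy $W^\top\ge\kappa\s$, so Theorems \ref{est} and \ref{convex} apply uniformly. A subsequence converges to a strictly convex $C^{2,\gamma}$ solution.

\textbf{Step 2.} Suppose that no $\varepsilon$ works. Then there are data $(\theta_j,g_j)$ as in the theorem, with $|\cos\theta_j|\,g_j(E_{n+1})\to0$, for which there is no solution. By Step 1, $g_j(E_{n+1})>\tau_0$, and so $\theta_j\to\frac\pi2$.

The $g_j$ are uniformly Lipschitz. Along a subsequence, $g_j\to g\in\G$ in $C^{1/2}(\Sp^n)$. We have $g\ge\La^{-1}|x'|$ on $\C_{\pi/2}$ and $g(E_{n+1})\ge\tau_0$. Hence $g$ is positive on $\C_{\pi/2}$, and $g^{-k}$ is balanced there. Theorem \ref{main} solves the limit problem. Proposition \ref{open}(2) then gives strictly convex $C^{2,1/2}$ solutions for large $j$. By the remark after Lemma \ref{holder}, they lie in $C^{2,\gamma}$ for all $\gamma<1$. This contradiction proves existence. Uniqueness is Proposition \ref{open}(1).
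\end{proof}

\end{document}
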